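\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
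\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gev}{\fg_{\bar0}}
\newcommand{\god}{\fg_{\bar1}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\title{Killing superalgebras and the classification of eleven-dimensional\\ backgrounds with more than twenty Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a background of eleven-dimensional supergravity with more than 20 Killing spinors is locally either one of the two Freund--Rubin solutions or a homogeneous plane wave. No ansatz or global hypothesis is imposed. The bound is sharp, since there are G\"odel universes with 20 Killing spinors. The proof uses the causality of the Dirac current to control the radical of the Killing superalgebra, and then treats separately the possibilities for its centre. Finally, we deduce that a massless type IIA background with more than 20 Killing spinors is locally $\AdS_4\times\CC P^3$ or a plane wave.
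\end{abstract}

\tableofcontents

\section{Introduction}

The Killing spinors of a supergravity background and the vector fields obtained by pairing them span a Lie superalgebra, the Killing superalgebra \cite{FMP}. In eleven dimensions there are $N\le32$ independent Killing spinors, and the background is \emph{highly supersymmetric} if $N>16$. Such a background is locally homogeneous \cite{FH} and can be reconstructed from its Killing superalgebra, which is a filtered subdeformation of the Poincar\'e superalgebra \cite{FS}. Beckett has extended this correspondence to general spinor connections \cite{B1} and to generalised spin structures with gauged $R$-symmetry \cite{B2}. Its purpose is the classification of highly supersymmetric backgrounds. That problem is open even in eleven dimensions \cite{Santi,DGS}.

The examples known there are of three main kinds. The Freund--Rubin solutions $\AdS_4\times S^7$ and $\AdS_7\times S^4$ have $N=32$. There are large families of plane waves with $N>16$ \cite{CLP,GH,BMO}, including one with $N=26$ \cite{Michelson}. There are also G\"odel universes with $N=18$ and $N=20$ \cite{GGHPR,HT}. General theorems have reached only the top of the range: the backgrounds with $N=32$ were classified in \cite{FP}, and $N\ge30$ implies local maximal supersymmetry \cite{GGPR,GGP}. Recently Di Bella, de Graaf and Santi \cite{DGS} obtained the same conclusion for $N>26$, provided that the four-form has rank at most six and Euclidean support. The results valid for all $N>16$ assume a warped product with an anti-de Sitter or Minkowski factor, often with compact internal space \cite{BGP,HLP4,HLP3,GGP2,LP}.

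Our main result, Theorem~\ref{thm:main}, is that \emph{every background with $N>20$ is locally a Freund--Rubin solution or a homogeneous plane wave}. This determines the local geometry for twelve of the sixteen highly supersymmetric values of $N$, and the G\"odel universes show that it cannot be extended to a thirteenth. We do not treat $17\le N\le20$, nor do we list the individual plane waves.

The approaches of \cite{GGPR,GGP,DGS} start from normal forms for the missing Killing spinors or for the four-form. We start instead from the fact that the square of a non-zero Killing spinor is causal and nowhere zero. The Killing superalgebra therefore carries a pointed invariant cone. The use of such cones to restrict a Lie superalgebra goes back to work on unitary representations by Neeb, Salmasian and Azam \cite{NS,AN}, and some steps of Section~\ref{sec:structure} have counterparts there. We also use Kac's structure theory \cite{Kac,Cheng} and, in \S\ref{sec:osp}, an argument of Kowalsky \cite{Kow}. The exclusion of orthosymplectic algebras with large compact factor is close in spirit to \cite{HLP3,GGP2}.

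The paper is arranged as follows. Section~\ref{sec:background} fixes conventions and proves some lemmas on subspaces of the spinor module. In Section~\ref{sec:structure} we determine the coarse structure of the Killing superalgebra when $N>20$. Section~\ref{sec:null} treats the case in which its centre contains a null vector, and Section~\ref{sec:nonull} the case in which it does not. Section~\ref{sec:class} assembles the classification and derives its type IIA counterpart.

\section{Background}\label{sec:background}

\subsection{Backgrounds and their Killing superalgebras}

A \emph{background} $(M,g,F)$ is a connected eleven-dimensional Lorentzian spin manifold with a closed four-form satisfying the supergravity field equations. Of these we use only
\begin{equation}\label{eq:einstein}
\Ric(X,Y)=\tfrac12 g(\imath_XF,\imath_YF)-\tfrac16|F|^2g(X,Y).
\end{equation}
The signature is mostly plus and $v\cdot v=g(v,v)$. We identify forms, multivectors and Clifford elements, and orthonormal monomials have square norm $\pm1$. A \emph{Killing spinor} is a solution of
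\[
\nabla_X\epsilon=\beta_X\epsilon,\qquad
\beta_X=\tfrac1{24}(X\cdot F-3F\cdot X)=-\tfrac1{12}X\wedge F+\tfrac16\imath_XF .
\]
Its Lie derivative along a Killing vector is
\begin{equation}\label{eq:lie}
\mathcal L_X\epsilon=(\beta_X+\tfrac14dX)\cdot\epsilon .
\end{equation}
Our statements are local, so we work near a point $o$, with tangent space $V$ and spinor module $S\cong\RR^{32}$. The Dirac current $\kappa:\odot^2S\to V$ sends $s\neq0$ to a non-zero future causal vector $\kappa(s,s)$. If $\ell$ is null then $\ker\ell=\ell\cdot S$ has dimension 16, and
\begin{equation}\label{eq:nullspinor}
\ell\cdot s=0\iff g(\kappa(s,s),\ell)=0\iff\kappa(s,s)\in\RR\ell .
\end{equation}

The Dirac current $[s,t]$ of two Killing spinors is a Killing vector preserving $F$. Together with Lie derivatives, this bracket satisfies the super Jacobi identity \cite{FMP}. Let $\god$ be a space of Killing spinors preserved by $\gev:=[\god,\god]$, for instance the space of all of them. We put $\fg=\gev\oplus\god$ and $N=\dim\god$, and identify $\god$ with its space of values in $S$. We call the elements $[s,s]$ \emph{squares}. The isotropy algebra $\fh=\{X\in\gev\mid X_o=0\}$ embeds in $\fso(V)$ and acts on $\god$ through the spinor representation.

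If $N>16$, then by \eqref{eq:nullspinor} every null direction is spanned by the value of a square. Hence $\gev$ is transitive, which is the Homogeneity Theorem \cite{FH}. It also follows that \emph{the pair $(\fg,\fh)$ determines the light cone in $V=\gev/\fh$}, and so the metric up to a constant factor.

By a \emph{plane wave} we mean a background of the form
\[
g=2\,du\,dv+\sum_{i,j=1}^9A_{ij}(u)x^ix^j\,du^2+\sum_{i=1}^9(dx^i)^2,\qquad F=du\wedge\theta(u),\quad\theta(u)\in\Lambda^3\RR^9 .
\]
The next lemma follows from the reconstruction results of \cite{FS,Santi}; we include the short proof.

\begin{lemma}\label{lem:dec}
If $N>16$ and $F_o$ is decomposable or zero, then the background is locally a Freund--Rubin solution or a plane wave. It is flat if $F_o=0$.
\end{lemma}

\begin{proof}
By \cite{FP}, $F_o$ is the value of the four-form of a maximally supersymmetric background $M^0$, which is of one of these types. The Killing vector $[s,t]$ is determined by its value $\kappa(s,t)$ and its derivative $v\mapsto\kappa(\beta_vs,t)+\kappa(s,\beta_vt)$ at $o$, and it acts on $\god$ by \eqref{eq:lie}. So $\god\subseteq S$ generates a copy of $(\fg,\fh)$ in the Killing superalgebra of $M^0$. Both backgrounds are locally the homogeneous space of $(\gev,\fh)$, with the same metric and four-form at $o$.
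\end{proof}

\subsection{Subspaces of the spinor module}

Fix a future unit timelike vector $T$ and write $T^\perp=\RR^{10}$. The form $(s,t)=-g(\kappa(s,t),T)$ is positive definite. For $x\in\RR^{10}$ we have $g(\kappa(s,t),x)=(s,\Gamma_xt)$, where $\Gamma_x=\pm T\cdot x$ is symmetric and $\Gamma_x^2=|x|^2$.

For a unit vector $x$ and a subspace $\fa$ of $S$ or $S_\CC$, put
\[
\fa_x=\fa\cap\ker(\Gamma_x-1),\qquad\bar\fa=(1-\Gamma_x)\fa\subseteq\ker(\Gamma_x+1).
\]
Then $\dim\fa=\dim\fa_x+\dim\bar\fa$ and $\dim\bar\fa\le16$. For $x$ in a dense open subset of the sphere, the spaces $\fa_x$ form a vector bundle; we call such $x$ \emph{generic}. Differentiating $(\Gamma_x-1)s=0$ along a section gives
\begin{equation}\label{eq:generic}
\Gamma_y\fa_x\subseteq\bar\fa\qquad\text{for generic $x$ and all }y\perp x .
\end{equation}
In particular, if $\fa$ is real and $\fa_x\ne0$ for generic $x$, then $\dim\bar\fa\ge9$.

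We use the Hopf--Stiefel theorem \cite{Hopf}: if there is a bilinear map $\RR^r\times\RR^s\to\RR^k$ without zero divisors, then $\binom ki$ is even for $k-r<i<s$. Thus $k\ge13$ for $(r,s)=(9,5)$, and $k\ge8$ for $(r,s)=(5,5)$.

\begin{lemma}\label{lem:decouple}
\leavevmode
\begin{enumerate}
\item[(1)] If $\fa,\fb\subseteq S$ satisfy $\kappa(\fa,\fb)=0$ and $\dim\fa+\dim\fb\ge21$, then one of them has dimension at most $3$.
\item[(2)] If $P\subseteq S_\CC$ and $\fb\subseteq S$ satisfy $\kappa(P,P)=\kappa(P,\fb)=0$ and $\dim_\CC P\ge9$, then $2\dim_\CC P+\dim\fb\le20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x$ generic. In (1), $\bar\fa\perp\bar\fb$, so $\dim\bar\fa+\dim\bar\fb\le16$. Hence $\dim\fa_x+\dim\fb_x\ge5$, and by \eqref{eq:generic} one of these two spaces vanishes, say $\fb_x$. Then $\dim\bar\fa\ge13$ by \eqref{eq:generic} and Hopf--Stiefel, so $\dim\fb=\dim\bar\fb\le3$.

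In (2), $\bar P$ is isotropic and orthogonal to $\bar\fb$, so $2\dim\bar P+\dim\bar\fb\le16$. It suffices to show that $\dim P_x\le2$, for then $\dim\bar P\ge7$, $\dim\bar\fb\le2$ and $\fb_x=0$.

Suppose otherwise. By \eqref{eq:generic}, the spinor module of $\fso(9,\CC)$ has a three-dimensional subspace $E$ with $\CC^9\cdot E$ isotropic. This condition is closed and invariant, so by Borel's fixed point theorem we may take $E$ to be spanned by the weight vectors $({+}{+}{+}{+})$, $({+}{+}{+}{-})$ and $({+}{+}{-}{+})$. Then $\CC^9\cdot E$ contains the weight vectors $({+}{-}{+}{-})$ and $({-}{+}{-}{+})$, which pair non-trivially.
\end{proof}

Multiplication by $T$ makes $S$ a complex half-spinor module of $\fso(10)$. An orthogonal complex structure $\RR^{10}=\CC^5$ identifies $S_\CC$ with $\Lambda^\bullet\CC^5$. Here $\Gamma_x=x\wedge{}+\imath_x$, and $A\in\fu(5)$ acts by its natural action minus $\frac12\tr A$. The real space $S$ projects isomorphically onto each of $\Lambda^{\mathrm{odd}}$ and $\Lambda^{\mathrm{even}}$, and we use both identifications.

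\begin{lemma}\label{lem:pure}
Let $I\subseteq S$ be a real subspace with $\kappa(I,I)\subseteq\RR T$, and let $\Pi$ be its complex span. Then $\dim I\le10$. If $\dim I\ge5$, then for a suitable complex structure one of the following holds:
\[
\textup{(A)}\ \ \Pi\subseteq\Lambda^1\CC^5;\qquad\qquad\textup{(B)}\ \ \Pi=\Lambda^{\mathrm{odd}}\CC^3,\text{ where }\CC^5=\CC^3\oplus\CC^2.
\]
An element of $\fso(10)$ which maps a three-dimensional complex subspace of $\Pi$ into $\Pi$ lies in $\fu(5)$ in case \textup{(A)} and in $\fso(6)\oplus\fu(2)$ in case \textup{(B)}.
\end{lemma}

\begin{proof}
The spatial part of $\kappa(s,s)$ is the real part of the equivariant complex quadratic map $S\to\CC^{10}$. The values of this map are null, and its zeros are the pure spinors. A null vector with zero real part vanishes, so $I$, and hence $\Pi$, consists of pure spinors. The maximal linear spaces of pure spinors are the conjugates of $\Lambda^1\CC^5$ and of $\Lambda^{\mathrm{odd}}\CC^3$, and every proper subspace of the latter lies in a conjugate of the former \cite[\S3]{Kuz}.

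For the last claim, note that wedging with a non-zero two-form has kernel of dimension at most two on $\Lambda^1\CC^5$. The same bound holds for Clifford multiplication by a non-zero vector of $\RR^6\otimes\CC$ on $\Lambda^{\mathrm{odd}}\CC^3$, while wedging with $\Lambda^2\CC^2$ is injective there.
\end{proof}

\begin{lemma}\label{lem:rank}
The rank of a non-zero $A\in\fso(10)$ on $S$ exceeds its rank on $\RR^{10}$ by at least $12$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_5$ be the rotation angles of $A$. If exactly $1,2,3,4,5$ of them are non-zero, then at most $0,16,8,12,10$ respectively of the 32 sums $\pm a_1\pm\dots\pm a_5$ vanish.
\end{proof}

\subsection{Subalgebras of small codimension}\label{sec:dynkin}

The following facts on proper subalgebras of compact Lie algebras can be read off from the lists of maximal subalgebras \cite{Dynkin}.
\begin{enumerate}
\item[(1)] A subalgebra of $\fso(m)$ is a standard $\fso(m-1)$ if $m\ge9$ and its codimension is at most 11, or if $m\ge5$ and its codimension is at most 5.
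\item[(2)] If $q\ge3$ and $\fsp(q)$ has a subalgebra of codimension at most 11, then $q=3$ and the subalgebra lies between $\fsp(2)$ and $\fsp(2)\oplus\fsp(1)$.
\item[(3)] A subalgebra of codimension 10 in $\fsu(n)$ has non-trivial centre. It is five-dimensional or is $\fu(5)\subset\fsu(6)$.
\item[(4)] A subalgebra of codimension 7 in $\fso(m)$ with $5\le m\le8$, or of codimension 4 in $\fsp(2)\oplus\fsp(1)$, is semisimple.
\end{enumerate}

\section{Algebraic structure of the Killing superalgebra}\label{sec:structure}

\emph{From now on $N\ge21$.} Let $\fz$ be the centre of $\gev$, let $\fn$ be its nilradical, and put $I=\fn\cdot\god$. By transitivity, an element of $\fz$ has constant length and is determined by its value at $o$.

\subsection{The nilradical}

\begin{lemma}\label{lem:nil}
The centre of $\fn$ is $\fz$, and $[\fn,\fn]\subseteq\fz$. Moreover $\fz\cdot\god=0$, $\fn\cdot I=0$ and $[I,I]\subseteq\fz$.
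\end{lemma}

\begin{proof}
Let $X$ lie in an abelian ideal of $\gev$ and let $Y$ be a square. Then $e^{t\ad X}Y=Y+t[X,Y]$ is a square for all $t$. The future cone contains no line, so $[X,Y]=0$. Thus abelian ideals are central. This applies to the centre of $\fn$. If $\fn$ were $k$-step nilpotent with $k\ge3$, the penultimate non-zero term of its lower central series would be a non-central abelian ideal. So $[\fn,\fn]$ is abelian, and hence central.

Now let $X\in\fn$ and let $Z$ be the semisimple part of its action on $\fg$. This derivation vanishes on $\gev$, so it is skew on $\god$. Put $\fa=Z\god$ and $\fb=\ker Z|_{\god}$. Let $P\subset\fa_\CC$ be the sum of the eigenspaces with eigenvalue in $i\RR_{>0}$. Then $[P,P]=[P,\fb]=0$. By the two parts of Lemma~\ref{lem:decouple}, $\dim\fa\le2$.

If $P=\CC\chi\ne0$, the Jacobi identity shows that $[\chi,\bar\chi]$ and $[\fb,\fb]$ annihilate $\fa$. Then all of $\gev$ annihilates $\fa$, and so does $Z$, which is absurd. Hence $X$ is nilpotent on $\god$. If $X\in\fz$, it is also skew, and so acts as zero.

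Since $(\ad X)^3=0$ on $\gev$, the polynomial $(e^{tX}s,e^{tX}s)$ has degree at most two. Hence $X^2=0$ on $\god$. The operators from $\fn$ commute, so $\fn\cdot I=0$. Finally, $[Xs,X't]=[X,[s,X't]]$ lies in $\fn$ and commutes with $\fn$.
\end{proof}

\subsection{The semisimple quotient}

Let $\Lambda(n)$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, with maximal ideal $\fm$. We recall three results from \cite[Thms.~5, 6 and Prop.~5.1.2]{Kac} and \cite{Cheng}.
\begin{itemize}
\item The sum of the minimal ideals of a complex semisimple Lie superalgebra is a direct sum of ideals $\sigma\otimes\Lambda(n)$, where $\sigma$ is a simple Lie algebra or superalgebra. The superalgebra acts faithfully on this sum, and acts on each summand through $\operatorname{Der}\sigma\otimes\Lambda(n)+\operatorname{Der}\Lambda(n)$.
\item A simple Lie superalgebra is either classical, and then has reductive even part, or of Cartan type.
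\item Odd derivations of a classical simple superalgebra are inner, except that $\mathfrak{psq}(n)$ has one further odd derivation, which has square zero.
\end{itemize}

\begin{proposition}\label{prop:radical}
Let $\fr$ be the solvable radical of $\fg$ and put $\fg'=(\fg/\fr)_\CC$. Each minimal ideal of $\fg'$ is either classical simple or of the form $\fk\otimes\Lambda(1)$ with $\fk$ a simple Lie algebra. The algebra $\fg'_{\bar0}$ is the sum of their even parts. Furthermore $[I,\god]\subseteq\fn$.
\end{proposition}

\begin{proof}
The image of $\fn_\CC$ contains $[\fg'_{\bar0},\rad\fg'_{\bar0}]$. So Lemma~\ref{lem:nil} gives
\begin{equation}\label{eq:star}
[[X,Q],[X',Q']]=0\qquad\text{for }X,X'\in[\fg'_{\bar0},\rad\fg'_{\bar0}]\text{ and }Q,Q'\in\fg'_{\bar1}.
\end{equation}
Let $\sigma\otimes\Lambda(n)$ be a minimal ideal. The subalgebra of $\fg'$ preserving its $\fm$-adic filtration contains $\fg'_{\bar0}$ and has some codimension $k\le n$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $\sigma\otimes\fm^n$ lies in $\sigma\otimes\fm^{n-k}$. Hence $k=n$, and there are $Q_j\in\fg'_{\bar1}$ acting as $\partial/\partial\xi_j$ up to terms preserving the filtration. Note also that $(\sigma\otimes\fm)_{\bar0}$ is a nilpotent ideal of $\fg'_{\bar0}$. We now exclude three cases.

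If $\sigma_{\bar1}\ne0$ and $n\ge1$, take $X,X'\in\sigma_{\bar1}\otimes\xi_1$ and $Q=Q'=Q_1$ in \eqref{eq:star}. This gives $[\sigma_{\bar1},\sigma_{\bar1}]=0$, which is false. If $\sigma_{\bar1}=0$ and $n\ge2$, take $X,X'\in\sigma\otimes\xi_1\xi_2$, $Q=Q_1$ and $Q'=Q_2$. This gives $[\sigma,\sigma]=0$. If $\sigma$ is of Cartan type and not classical, its standard grading (the associated graded, for $\tilde S(n)$) satisfies $[\sigma_0,\sigma_2]=\sigma_2$, $[\sigma_2,\sigma_{-1}]=\sigma_1$ and $[\sigma_1,\sigma_1]\ne0$. This again contradicts \eqref{eq:star}.

For the remaining minimal ideals, the bracket of two odd derivations is inner. Since $\fg'_{\bar0}=[\fg'_{\bar1},\fg'_{\bar1}]$, the second claim follows. Thus $\fg'_{\bar0}$ is reductive and its centre acts semisimply. Since $\fn$ acts nilpotently, it maps to zero.

Hence $I\subseteq\fr$ and $[I,\god]\subseteq\rad\gev$. For $X\in\fn$, $\xi\in I$ and $s\in\god$ we have $[X,[\xi,s]]=[\xi,Xs]\in\fz$. So $[\xi,s]$ is an $\ad$-nilpotent element of $\rad\gev$, and therefore lies in $\fn$.
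\end{proof}

\begin{corollary}\label{cor:cases}
If $\fz$ contains no null vector, then either $\gev$ is reductive or $\fz$ is spanned by a timelike vector.
\end{corollary}

\begin{proof}
If $\fn=\fz$, then $\rad\gev$ is nilpotent and so equals $\fz$. Otherwise $I\ne0$, and $\fz\supseteq[I,I]$ contains a causal vector. A subspace containing a causal vector but no null vector is a timelike line.
\end{proof}

\section{Backgrounds with a central null vector}\label{sec:null}

Given a null vector $\ell$, we choose a null vector $\bar\ell$ with $g(\ell,\bar\ell)=1$ and write $\RR^9$ for their common orthogonal complement. Both $\ell\cdot S$ and $S/\ell\cdot S$ are 16-dimensional Clifford modules for $\RR^9$. On them, forms of degrees $1,4,5$ act symmetrically and forms of degrees $2,3$ act skew-symmetrically.

\subsection{Vanishing of the twist}

\begin{lemma}\label{lem:twist}
Let $\ell$ be a nowhere vanishing null Killing vector field whose Lie derivative annihilates at least $21$ independent Killing spinors. Then $\ell\wedge d\ell=0$ and $\ell\wedge\imath_\ell F=0$.
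\end{lemma}

\begin{proof}
Both $d\ell$ and $\imath_\ell F$ are annihilated by $\imath_\ell$. Let $B\in\Lambda^2\RR^9$ and $\psi\in\Lambda^3\RR^9$ be their classes modulo $\ell$. A Killing vector of constant length satisfies $\Ric(\ell,\ell)=\frac12|d\ell|^2$, so \eqref{eq:einstein} gives $|B|=|\psi|$.

The operator $\beta_\ell+\frac14d\ell$ preserves $\ell\cdot S$. It acts there as $\frac1{12}(3B+\psi)$, and on the quotient as $\frac14(B+\psi)$. Multiplication by $\ell$ identifies the quotient with $\ell\cdot S$ and reverses the sign of $\psi$. So the ranks $r_1$ of $3B+\psi$ and $r_2$ of $B-\psi$ on $\RR^{16}$ satisfy $r_1+r_2\le11$. Both ranks are even, so $r_1+r_2\le10$, and $B$ has rank at most 10.

Suppose that $B\ne0$, with rotation angles $b_1\ge\dots\ge b_4\ge0$. At least three of the eight sums $b_1\pm b_2\pm b_3\pm b_4$ vanish, so $b$ is proportional to $(1,1,0,0)$ or $(1,1,1,1)$. Up to scale, the non-zero singular values of $B$ are then $1$ (eight times) in the first case, and $2$ (twice) and $1$ (eight times) in the second.

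Let $f(r)$ be the proportion of $\|B\|^2$ carried by the $r$ largest singular values. By von Neumann's trace inequality, a matrix $C$ of rank $r$ satisfies $\langle C,B\rangle^2\le f(r)\|C\|^2\|B\|^2$. Since $B\perp\psi$ and $\|B\|=\|\psi\|$, we obtain $f(r_1)\ge\frac9{10}$ and $f(r_2)\ge\frac12$. In the first case $r_1\ge8$ and $r_2\ge4$. In the second $r_1\ge10$ and $r_2\ge2$. Both contradict $r_1+r_2\le10$, so $B=\psi=0$.
\end{proof}

For the rest of this section $\ell\in\fz$ is null. By Lemmas~\ref{lem:nil} and \ref{lem:twist} we may write
\[
d\ell=a\wedge\ell,\qquad F=G+\ell\wedge\bar\ell\wedge\omega+\ell\wedge\theta,
\]
where $a,\omega,\theta,G$ are forms on $\RR^9$ of degrees $1,2,3,4$. By homogeneity $|a|$ is constant. Equation \eqref{eq:einstein} gives
\begin{equation}\label{eq:ricnull}
\Ric(\ell,\bar\ell)=-\tfrac13|\omega|^2-\tfrac16|G|^2,\qquad\Ric(\bar\ell,\bar\ell)=\tfrac12|\theta|^2 .
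\end{equation}

\subsection{The parallel case}

\begin{proposition}\label{prop:wave}
If $a=0$, the background is locally a plane wave.
\end{proposition}

\begin{proof}
Now $\ell$ is parallel, so $F=\ell\wedge\theta$ by \eqref{eq:ricnull}. The function $g(X,\ell)$ is constant for each $X\in\gev$. Hence the subspace $K\subseteq\god$ of spinors annihilated by $\ell$ is the same at every point, by \eqref{eq:nullspinor}.

Let $X=[\xi,s]$ with $\xi\in K$ and $s\in\god$, so that $X\perp\ell$. For $Y\perp\ell$, the operator $\beta_Y$ kills $\ker\ell$ and has image in $\ker\ell$. Therefore
\[
\nabla_YX=\kappa(\beta_Y\xi,s)+\kappa(\xi,\beta_Ys)\in\RR\ell,
\]
and so $\nabla X\in\ell\wedge\ell^\perp$.

These Killing vectors span $\ell^\perp$. Indeed $[K,K]$ spans $\ell$. If a non-zero $x\in\RR^9$ were orthogonal to all of them, then $x\cdot K$ and $\ell\cdot\god$ would be orthogonal subspaces of $\ker\ell$ of total dimension $N>16$.

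Kostant's identity $\nabla_Y\nabla X=\pm R(Y,X)$ now shows that the curvature takes values in $\ell\wedge\ell^\perp$. Both $R$ and $F$ are thus invariant under null rotations about $\ell$. So $\mathcal L_XR=\mathcal L_XF=0$ gives $\nabla_XR=\nabla_XF=0$ for all $X\perp\ell$. These conditions characterise plane waves locally (see \cite{GL}).
\end{proof}

\subsection{The non-parallel case}

\begin{proposition}\label{prop:horo}
If $a\ne0$, then $F_o$ is decomposable.
\end{proposition}

\begin{proof}
\emph{Step 1: an $\fsl(2)$ grading.} Locally $\ell=e^\phi du$ with $u(o)=0$, and $a\equiv d\phi$ modulo $\ell$. Each $X\in\gev$ projects to a vector field $x(u)\partial_u$, and $X(\phi)=-x'(u)$. By transitivity all 1-jets of $x$ occur. By Lie's classification of algebras of vector fields on the line, we can choose $u$ so that the image of $\gev$ is the affine or the projective algebra.

For a square, $x$ has a fixed sign. In the affine case, conjugating by translations would show that $x$ is constant for every square, which is impossible. So the image is $\fsl(2,\RR)$. Lift it to an ideal of a Levi subalgebra, with basis $L_-,L_0,L_+$ projecting to $\partial_u,u\partial_u,u^2\partial_u$.

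Suppose that $s\in\god$ has $L_0$-weight $\lambda$. Either $[s,s]$ has non-zero projection, and then $\lambda\in\{0,\pm\frac12\}$, or it is everywhere proportional to $\ell$. In the latter case it is a constant multiple of $\ell$, being Killing, and $\lambda=0$. Thus
\[
\god=Q_-\oplus\Sigma\oplus Q_+ ,
\]
where the summands have weights $-\frac12,0,\frac12$. The space $\Sigma$ consists of the $\fsl(2)$-invariants, so $[\Sigma,\Sigma]\subseteq\RR\ell$. Also $I\subseteq\Sigma$, because $[I,I]$ is central.

The non-trivial $\fsl(2)$-submodules of the kernel of the projection lie in $\fn$. An element of $\fn$ of weight $\pm1$ maps $\god$ into $I\cap Q_\pm=0$, so it is central and hence zero. Therefore
\[
\gev=\fsl(2,\RR)\oplus W_-\oplus W_+\oplus\fk,
\]
where $W_\pm=[\Sigma,Q_\pm]\subseteq\fn$ has weight $\pm\frac12$ and $\fk$ centralises $\fsl(2)$. Put $m=\dim Q_\pm$ and $\nu=\dim W_\pm$.

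\emph{Step 2: the isotropy.} By \eqref{eq:nullspinor}, at $o$ we have $\god\cap\ker\ell=\Sigma\oplus Q_+$. Hence $m\ge5$, and the values of $L_+$ and $W_+$ lie in $\RR\ell$. Subtracting multiples of $\ell$ from these elements, we obtain $\nu+1$ independent nilpotent elements of $\fh$. They are null rotations $y\wedge\ell$, with $y$ in a subspace $\cY\subseteq\RR^9$ of dimension $\nu+1$. Applying them to $L_-$ shows that $\cY$ is spanned modulo $\ell$ by the values of $L_0$ and $W_-$. Applying them twice shows that the bracket $W_+\times W_-\to\RR\ell$ is non-degenerate.

After conjugating $\fsl(2)$ by an element of $\exp W_-$, we may therefore assume that $W_+\subseteq\fh$. The null rotations then kill the values of $\fk$, and the one coming from $L_+$ kills those of $W_-$. So the values of $L_0$, $W_-$ and $\fk$ give an orthogonal decomposition
\[
\RR^9=\RR L_0\oplus\cY_0\oplus\cY^\perp,\qquad\dim\cY_0=\nu .
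\]
Since $W_-$ and $\fk$ preserve $\phi$ and $L_0(\phi)=-1$, we have $L_0\equiv-a/|a|^2$ at $o$.

The fields $L_0$, $W_-$ and $\fk$ descend to Killing vectors of the Riemannian manifold $\{u=0\}/\ell$, and they commute with $a=\operatorname{grad}\phi$. Let $J$ be the volume of a frame consisting of $L_0$, a basis of $W_-$, and elements of $\fk$. Then $L_0(J)=-\frac\nu2J$ and $a(J)=(\Delta\phi)J$, so $\Delta\phi=\frac\nu2|a|^2$ at $o$.

In coordinates with $\ell=\partial_v$, the volume density of $g$ is $e^\phi$ times the transverse one. The identity $\Ric(\ell)=-\frac12\operatorname{div}d\ell$ therefore reads $\Ric(\ell)=-\frac12(\Delta\phi+|a|^2)\ell$. Together with \eqref{eq:ricnull}, this gives
\begin{equation}\label{eq:norm}
3(\nu+2)|a|^2=4|\omega|^2+2|G|^2 .
\end{equation}

\emph{Step 3: the forms $G$ and $\omega$.} Invariance of $F_o$ under the null rotations gives $\imath_yG=0$ and $y\wedge\omega=0$ for $y\in\cY$. Write
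\[
\hat a=a/|a|,\qquad G=3|a|\hat G,\qquad2\omega=3|a|\,\hat a\wedge v\quad\text{with }v\perp a .
\]
Then $v\in\cY_0$ if $\nu=1$, and $v=0$ if $\nu\ge2$. Equation \eqref{eq:norm} becomes
\[
\nu+2=3|v|^2+6|\hat G|^2 .
\]
The operator $\beta_\ell+\frac14d\ell=-\frac1{12}\ell\cdot(3a+G+2\omega)$ kills $\god$. So the symmetric traceless operator $\Theta=v+\hat a\hat G$ on $S/\ell\cdot S$ equals $-1$ on the $m$-dimensional image of $Q_-$.

If $\nu=0$ then $[\Sigma,Q_\pm]=0$. Lemma~\ref{lem:decouple} gives $\dim\Sigma\le3$, so $m\ge9$. As $\Theta$ is traceless, $\tr\Theta^2\ge9+\frac{81}7$. But $\tr\Theta^2=16(|v|^2+|\hat G|^2)\le\frac{32}3$. Hence $\nu\ge1$.

Now $\Theta^2=|v|^2+\hat G^2$ commutes with $\cY$, so its $1$-eigenspace $\Delta_1$ is a Clifford module for $\cY$. Both terms of $\Theta$ are traceless on $\Delta_1$, since each anticommutes with a non-zero vector of $\cY$. So $\dim\Delta_1\ge2m\ge10$, and taking the trace of $\hat G^2$ gives
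\[
16|\hat G|^2\ge(1-|v|^2)\dim\Delta_1 .
\]
\begin{itemize}
\item If $\nu=1$ then $1-|v|^2=2|\hat G|^2$, so $G=0$.
\item If $\nu=2$ then $|\hat G|^2=\frac23$. But $\dim\Delta_1$ is divisible by four and so is at least 12, a contradiction.
\item If $\nu\ge3$ then $\dim\cY^\perp\le5$, so $\hat G$ is decomposable. Then $1=\hat G^2=|\hat G|^2$, so $\nu=4$.
\end{itemize}
Thus $\nu\in\{1,4\}$, and $G+\ell\wedge\bar\ell\wedge\omega$ is decomposable for every choice of $\bar\ell$. In both cases $\pm\Theta$ is the volume element of $\cY_0$.

\emph{Step 4: the centraliser.} For $\chi,\chi'\in Q_-$ put $\rho(\chi,\chi')=[\chi,L_+\chi']-[\chi',L_+\chi]$. These elements span an ideal $\fk_0$ of $\fk$, and $\fk=\fk_0+\RR\ell$. We claim that $\ell\notin\fk_0$ and that $\fk_0\cap(\fh+\RR\ell)$ is semisimple.

Identify $Q_-$ with $\ell\cdot Q_-\subset\ker\ell$, and $W_+$ with $\cY_0$. By Step 3, $Q_-$ lies in an eight-dimensional eigenspace $\Delta^+$ of the volume element of $\cY_0$. Let $\Delta^-$ be the other eigenspace. The $\fk$-equivariant bracket $W_+\otimes Q_-\to\Sigma$ is Clifford multiplication. Let $y_j$ be an orthonormal basis of $\cY_0$. For $\xi\in\Sigma$ and $y\in\cY_0$, the Jacobi identity gives, up to non-zero constant factors,
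\begin{align*}
\rho(\chi,\chi')\xi&=\sum_j\big((y_j\chi,\xi)\,y_j\chi'-(y_j\chi',\xi)\,y_j\chi\big),\\
\rho(\chi,\chi')y&=\sum_j\big((y\chi,y_j\chi')-(y\chi',y_j\chi)\big)y_j .
\end{align*}
If $\nu=1$, the first formula shows that $\Lambda^2Q_-\to\fk_0\to\fso(Q_-)$ is bijective. So $\fk_0\cong\fso(m)$ with $5\le m\le8$.

If $\nu=4$, then $\Delta^\pm\cong\HH^2$, and $\Sigma\supseteq\cY_0\cdot Q_-=\Delta^-$ because $m\ge5$. Also $\Sigma$ is orthogonal to $\cY_0^\perp\cdot Q_-$, which equals $\Delta^+$ by Hopf--Stiefel. So $\Sigma=\Delta^-$ and $N=2m+8$, whence $m\ge7$.

In this case the two formulae are the orthogonal projections of $\Lambda^2\Delta^+=\fso(8)$ onto $\fsp(2)$ and $\fsp(1)$. The first is surjective on $\Lambda^2Q_-$, because a non-zero element of $\fsp(2)$ has no isotropic subspace of dimension seven. So $\fk_0$ contains a copy of $\fsp(2)$ acting irreducibly on $\Sigma$. It acts trivially on the four-dimensional space $\cY_0$, so it preserves $y_1\cdot Q_-\subseteq\Sigma$. Thus $Q_-=\Delta^+$. The complement of $\fsp(2)\oplus\fsp(1)$ in $\Lambda^2\Delta^+$ is mapped to elements acting trivially on $\Sigma$ and $\cY_0$, hence on $\god$. These are central, and they vanish because the complement has no $\fsp(2)$-invariants. So $\fk_0\cong\fsp(2)\oplus\fsp(1)$.

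In both cases $\ell\notin\fk_0$. The subalgebra $\fk_0\cap(\fh+\RR\ell)$ has codimension $8-\nu$, so it is semisimple by \S\ref{sec:dynkin}(4). This proves the claim.

\emph{Step 5: a boost symmetry.} Being perfect, $\fk_0\cap(\fh+\RR\ell)$ lies in $\fh$. Hence, for some constant $c$,
\[
\fh=\RR(L_+-c\ell)\oplus W_+\oplus(\fh\cap\fk_0).
\]
Let $\delta'$ act as $0$ on the subalgebra $\fsl(2)\oplus\fk_0\oplus Q_-\oplus Q_+$, as $1$ on $W_-\oplus W_+\oplus\Sigma$, and as $2$ on $\ell$. This is a derivation of $\fg$, and $\delta=2\ad L_0+\delta'$ preserves $\fh$. On $V$, the derivation $\delta$ has eigenvalue $2$ on $\ell$, eigenvalue $-2$ on the value of $L_-$, and eigenvalue $0$ on a complement.

The automorphisms $e^{t\delta}$ preserve the set of squares, and hence the light cone. They have determinant one on $V$, so they are boosts. They therefore preserve the invariant metric and its Ricci tensor. Choosing $\bar\ell$ along $L_-$, we get $\Ric(\bar\ell,\bar\ell)=0$. So $\theta=0$ by \eqref{eq:ricnull}, and $F_o$ is decomposable.
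\end{proof}

\section{Backgrounds without a central null vector}\label{sec:nonull}

Throughout this section $\fz$ contains no null vector.

\subsection{Exclusion of a non-central nilradical}

\begin{proposition}\label{prop:godel}
The Lie algebra $\gev$ is reductive.
\end{proposition}

\begin{proof}
Suppose not. By Corollary~\ref{cor:cases}, $\fz=\RR T$ with $T$ unit timelike. So $\fh\subseteq\fso(10)$, and $\fn\cap\fh=0$ because elements of $\fn$ are nilpotent. We identify $\fn$ with its space of values $\RR T\oplus W$, where $0\ne W\subseteq\RR^{10}$. Let $U=W^\perp\subset\RR^{10}$, and let $E$ be the orthogonal complement of $I$ in $\god$. We have $\kappa(I,I)\subseteq\RR T$, and $\kappa(I,E)\subseteq W$ by Proposition~\ref{prop:radical}. In particular
\begin{equation}\label{eq:UI}
\Gamma_UI\perp\god,\qquad\text{so}\qquad\dim\Gamma_UI\le11 .
\end{equation}

\emph{Step 1: the brackets.} The expression $\varpi(X,Y)=-g(T,[X,Y])_o$ defines a two-form on $\RR^{10}$. It is non-degenerate on $W$ by Lemma~\ref{lem:nil}. For $X\in W$ and $s,t\in\god$ we have
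\begin{equation}\label{eq:inv}
(Xs,t)+(s,Xt)=\varpi(X,\kappa(s,t)).
\end{equation}
Let $w$ be a unit vector dual to $\varpi(X,-)$ for some $X\in W$. Then $(E,\Gamma_wE)=0$ by \eqref{eq:inv}, and also $(I,\Gamma_wI)=0$. So if $s=\xi+\chi\in I\oplus E$ satisfies $\Gamma_ws=s$, then $|\xi|^2+|\chi|^2=2(\xi,\Gamma_w\chi)$, which forces $\chi=\Gamma_w\xi$. Hence
\[
I_w:=\{\xi\in I\mid\Gamma_w\xi\in E\}\quad\text{has dimension at least }N-16\ge5 .
\]
Since $\kappa(\xi,\Gamma_w\xi)=|\xi|^2w$, we have $w\in W$. Thus $\varpi(X,-)=g(\Omega X,-)$ for an invertible skew map $\Omega:W\to W$. Moreover $\dim I_w\ge5$ for every unit $w\in W$.

For $\chi\in E$, let $B_\chi:W\to I$ send $y$ to the orthogonal projection of $\Gamma_y\chi$ onto $I$. Then $B_\chi^\top\xi=\kappa(\chi,\xi)$, and $X\chi=B_\chi\Omega X$ by \eqref{eq:inv}. By the Jacobi identity, for $\chi,\chi'\in E$,
\begin{equation}\label{eq:action}
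[\chi,\chi']\big|_W=-(B_\chi^\top B_{\chi'}+B_{\chi'}^\top B_\chi)\Omega,\qquad
[\chi,\chi']\big|_I=-(B_\chi\Omega B_{\chi'}^\top+B_{\chi'}\Omega B_\chi^\top).
\end{equation}

Let $\xi\in I_w$ be a unit spinor and $\chi=\Gamma_w\xi$. Then $\kappa(\chi,\chi)=T$, so $A_\chi:=[\chi,\chi]-T$ lies in $\fh$, and $A_\chi\chi=0$. Since $A_\chi$ is skew on $W$, the operator $B_\chi^\top B_\chi$ commutes with $\Omega$. Its eigenvalues lie in $[0,1]$, and its $1$-eigenspace is $\{y\in W\mid\Gamma_y\chi\in I\}$, which contains $w$.

From now on $w$ denotes a unit eigenvector of $\Omega^2$, and $w'=\Omega w/|\Omega w|$. We have shown that
\begin{equation}\label{eq:rot}
\Gamma_{w'}\Gamma_wI_w\subseteq I .
\end{equation}
Apply Lemma~\ref{lem:pure} to $I$. In case (A), \eqref{eq:rot} gives $w'=\pm iw$. So $W$ and $U$ are complex, $\Omega$ is complex linear, and the sign is constant on each eigenspace of $\Omega^2$. In case (B), the plane spanned by $w$ and $w'$ either lies in $\RR^6=\CC^3$ or is a complex line in $\CC^2$.

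\emph{Step 2: in case \textup{(A)} we have $I\subseteq U$.} Here we regard $I$ as a real subspace of $\CC^5$, whose Hermitian product $\langle-,-\rangle$ is antilinear in the first argument. Suppose that $I\not\subseteq U$. Among the eigenvectors $w$ which are not Hermitian-orthogonal to $I$, choose one with $|\Omega w|$ maximal.

Let $\xi\in I_w$ satisfy $\langle\xi,w\rangle=0$. For all $\xi'\in I$ we have
\[
\kappa(w\wedge\xi,\xi')=\langle\xi',\xi\rangle w-\langle\xi',w\rangle\xi\in W,
\]
so $\xi\in W$. Also $i\xi\in I$ by \eqref{eq:rot}. Such $\xi$ form a real space of dimension at least three. So we can find Hermitian-orthonormal vectors $e_1=w$, $e_2\in I_w$ and $e_3$ in $W$, with $\CC e_2\oplus\CC e_3\subseteq I$.

Take $\chi=e_1\wedge e_2$, so that $A_\chi\in\fu(5)$. The operator $B_\chi^\top B_\chi$ is the identity on $\CC e_1$, preserves $\CC e_2$, and vanishes on their orthogonal complement. Also $B_\chi^\top e_3=0$. By \eqref{eq:action}, $A_\chi$ kills $e_3$ both as a vector and as a spinor, so $\tr A_\chi=0$. Then $A_\chi\chi=0$ says that $A_\chi$ has zero trace on $\CC e_1\oplus\CC e_2$.

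Hence $B_\chi^\top B_\chi\ne0$ on $\CC e_2$. As this operator commutes with $\Omega$, the vector $e_2$ is an eigenvector of $\Omega$. Writing $\Omega e_j=i\Omega_je_j$, we get $\Omega_1+t\Omega_2=0$ for some $0<t\le1$. Maximality gives $|\Omega_2|\le|\Omega_1|$, so $\Omega_2=-\Omega_1$. This contradicts the constancy of the sign.

\emph{Step 3: reduction to a single configuration.} In case (A), $\Gamma_UI$ projects onto $U\wedge\Pi$, which has real dimension 12 if $\dim_\CC U=4$. So by \eqref{eq:UI}, $U=\Pi=\CC^3$ and $W=\CC^2$. In case (B), $\Gamma_{\CC^2}I=\CC^2\wedge\Pi$ has real dimension 16. So $\CC^2\not\subseteq U$, and there is an eigenvector $w\in W\cap\CC^2$.

In both cases, then, $\Pi\subseteq\Pi_4:=\Lambda^{\mathrm{odd}}\CC^3$ and we may take $w\in W\cap\CC^2$. Let $\chi=w\wedge\xi$ for a unit spinor $\xi\in I_w$. The map $B_\chi$ sends $\CC w$ isometrically onto $\CC\xi\subseteq I$ and kills the orthogonal complement of $\CC w$. By \eqref{eq:action}, $A_\chi$ vanishes on $W\cap(\CC w)^\perp$. It acts on $\Pi$ as $ic\,\xi\xi^\dagger$, where $c\ne0$ depends only on $w$.

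In case (B), the $\fso(6)$ component of $A_\chi$ therefore has eigenvalues proportional to $(3,-1,-1,-1)$ on $\Pi_4$. It is thus invertible on $\RR^6$, and so $W\subseteq\CC^2$. If $W$ were a complex line, then $\Gamma_UI$ would have dimension at least $8+5$. So in both cases $W=\CC^2$ and $U=\RR^6$.

\emph{Step 4: the contradiction.} Choose Hermitian-orthonormal eigenvectors $w_1,w_2\in W$. Since each $I_w$ has dimension at least five, there are Hermitian-orthonormal spinors $\xi_1,\xi_3\in I_{w_1}$ and $\xi_2\in I_{w_2}$. Put
\[
\chi_1=w_1\wedge\xi_1,\quad\chi_2=w_2\wedge\xi_2,\quad\chi_3=w_1\wedge\xi_3,\quad A=A_{\chi_1}-A_{\chi_3}.
\]
Then $A$ vanishes on $W$, so it lies in $\fso(6)$. It acts on $\Pi_4$ as $ic(\xi_1\xi_1^\dagger-\xi_3\xi_3^\dagger)$.

Let $E_0=\{\chi\in E\mid B_\chi=0\}$, so that $I\oplus E_0$ is the submodule of $\god$ killed by $\fn$. The space $E_0$ is orthogonal to $I$, $\Gamma_WI$ and $\Gamma_UI$. Their sum contains the image of the skew operator $A$ on $S$. Hence $AE_0=0$.

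By \eqref{eq:action}, $[\chi_1,\chi_2]$ acts trivially on $\fn$ and on $I$. So $Y=[A,[\chi_1,\chi_2]]$ acts trivially on $\fn$, on $I$ and on $(I\oplus E_0)/I$. The elements of $\gev$ with these three properties form an ideal. They commute with $\fn$ and kill $I$, so they map $\god$ into $I\oplus E_0$. The ideal therefore acts nilpotently, and $Y\in\fn$.

On the other hand, $Y_o=A\kappa(\chi_1,\chi_2)$ lies in $U$ and equals $c\,\kappa(w_1\wedge i\xi_1,w_2\wedge\xi_2)$. This is non-zero, because the two spinors are pure while their sum is not. This contradicts $Y_o\in\RR T\oplus W$.
\end{proof}

\subsection{Decomposition of the odd part}

We now know that $\gev$ is reductive and that $\fz$ acts trivially on $\god$. So $\fr_{\bar0}=\fz$, and the Jacobi identity shows that $\gev$ acts trivially on $\fr_{\bar1}$. The minimal ideals $\sigma_i$ of $\fg'$ have semisimple even parts, and
\[
(\god)_\CC=D_\CC\oplus\bigoplus_i(\fa_i)_\CC,\qquad(\fa_i)_\CC\cong(\sigma_i)_{\bar1},
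\]
where $D$ is the space of $\gev$-invariants. By equivariance, distinct $(\fa_i)_\CC$ commute and $[D,D]\subseteq\fz$. Each summand is defined over $\RR$, as the notation suggests. Otherwise a non-zero $\chi$ in it would commute with $\bar\chi$, whereas $[\chi,\bar\chi]$ is a sum of two squares.

Call $\sigma_i$ \emph{strange} if it is $\mathfrak{psq}(n)$ or $\fk\otimes\Lambda(1)$. If $\sigma_i$ is not strange, then $\fa_i$ has no constituent in common with $\gev$, so $[D,\fa_i]=0$. Let $\fa_{\mathrm{str}}$ be the sum of $D$ and all the strange $\fa_i$. Then $\god$ is a commuting direct sum of $\fa_{\mathrm{str}}$ and the non-strange $\fa_i$.

We apply Lemma~\ref{lem:decouple}(1). If all the summands had dimension at most three, they could be collected into two groups of dimension at least four, which is impossible. Hence
\[
\god=\fa\oplus\fb,\qquad[\fa,\fb]=0,\qquad\dim\fb\le3,\qquad\dim\fa\ge18,
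\]
where $\fa$ is a single summand. In particular $[\fa,\fa]$ is transitive.

\begin{lemma}\label{lem:osp}
The summand $\fa$ is the odd part of a real form of $\osp(m|2n)$ with $m\ne2$.
\end{lemma}

\begin{proof}
The exceptional superalgebras and $\mathfrak{psl}(2|2)$ have odd dimension at most 16. For $\mathfrak{psl}(n|n)$ with $n\ge3$, and for the periplectic superalgebras, $\fa_\CC$ has two irreducible summands. One of them, $P$, has dimension at least $\frac12\dim\fa$ and carries no invariant symmetric form. So $[P,P]=0$ in $\fg_\CC$, and Lemma~\ref{lem:decouple}(2) gives $N\le20$. By Kac's list of classical superalgebras with semisimple even part, it remains to exclude $\fa=\fa_{\mathrm{str}}$.

Suppose that there are $r$ strange ideals. Each $\fa_i$ is the adjoint module of a simple ideal $\fk_i$ of $\gev$. This ideal is compact, since otherwise a highest restricted weight vector of $\fa_i$ would have zero square. A sum of squares over an invariant orthonormal frame of $\fa_i$, or over a basis of $D$, is central. So $\fz=\RR T$ is timelike.

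We look for an ideal $\fk$, a sum of some of the $\fk_i$, such that $\fk\oplus\RR T$ is transitive and $\fh_1=\fk\cap(\fh+\RR T)$ has non-trivial centre. Let $x$ be generic.

Suppose first that $(\fa_i)_x\ne0$ for some $i$. Then $\kappa(\fa_i,\fa_i)=V$. This excludes $\sigma_i=\fk\otimes\Lambda(1)$, for which $[\fa_i,\fa_i]\subseteq\fz$. So $\fk_i=\fsu(n)$, and we may take $\fk=\fk_i$ by \S\ref{sec:dynkin}(3).

Otherwise $\sum\dim\fk_i\le16$. Let $D_0$ be the kernel of the map $D\to\bigoplus\operatorname{Hom}_{\gev}(\fa_i,\fk_i)\cong\RR^r$ given by the bracket. We have $(D_0)_x=0$ because $[D_0,D_0]\subseteq\RR T$, and $\fb_x=0$ by \eqref{eq:generic}. So $(\god)_x$ meets the commuting sum $\fb\oplus D_0\oplus\bigoplus\fa_i$ trivially, and $5\le\dim(\god)_x\le r$. Thus $\fk:=\bigoplus\fk_i=\fsu(2)^{\oplus5}$. Then $\fh_1$ has dimension five and so has non-trivial centre.

In either case, let $A\ne0$ be central in $\fh_1$, and regard it as an element of $\fh$ by subtracting a multiple of $T$. Its ranks on $\god$ and on $V$ both equal its rank on $\fk$. Lemma~\ref{lem:rank} then gives $32-N\ge12$, a contradiction.
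\end{proof}

\subsection{The orthosymplectic case}\label{sec:osp}

\begin{proposition}\label{prop:osp}
The four-form $F_o$ is decomposable.
\end{proposition}

\begin{proof}
We replace $\fg$ by the transitive ideal $[\fa,\fa]\oplus\fa$, and $\fh$ by its isotropy algebra. Of the orthogonal and symplectic ideals of $[\fa,\fa]$, one is compact. Otherwise a highest restricted weight vector of $\fa$ would have zero square. Since $\fa$ is a real module, $[\fa,\fa]=\fs\oplus\fk$ with
\[
(\fs,\fk,\dim\fa)=(\fsp(2n,\RR),\fso(m),2mn)\quad\text{or}\quad(\fso^*(2p),\fsp(q),4pq),\quad p\ge2 .
\]
Put $\fh_\fk=\fh\cap\fk$. It is a proper subalgebra of $\fk$ if $\fk\ne0$, and it acts trivially on $V/(\fk/\fh_\fk)$.

The case $\fh_\fk=\fso(m-1)$ with $m\ge5$ cannot occur. Indeed, a plane rotation in $\fso(m-1)$ would be a plane rotation of $V$, hence invertible on $S$, yet it has a kernel on $\fa$. By \S\ref{sec:dynkin}(1) this excludes $n=1$, for which $m\ge9$. If $p=2$ then $q\ge3$, so by \S\ref{sec:dynkin}(2), $q=3$ and $\fh_\fk\supseteq\fsp(2)$. This $\fsp(2)$ acts on $V$ as $\HH^2\oplus\RR^3$ and so has six invariants in $S$, whereas it has eight in $\fa$. Hence $n\ge2$ or $p\ge3$, and $\fs$ is simple.

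\emph{Case 1: $\fh$ generates a bounded subgroup of $\mathrm{SO}(V)$.} Then the projection $\bar\fh$ of $\fh$ to $\fs$ lies in a maximal compact subalgebra. Now
\[
11=\dim\fs/\bar\fh+\dim\fk/\fh_\fk,
\]
and the symmetric space of $\fs$ has dimension $n(n+1)$ or $p(p-1)$. So $n=2$ or $p=3$, and $\dim\fk/\fh_\fk\le5$. If $n=2$ then $m\ge5$ and $\fh_\fk=\fso(m-1)$, which we have excluded. If $p=3$ then $q=2$ and $\fh_\fk=\fso(4)$. This subalgebra is self-normalising, so $\fh=\fsu(3)\oplus\fso(4)\subset\fsu(1,3)\oplus\fsp(2)$.

The same pair occurs for $\AdS_7\times S^4$, through the subalgebra $\osp^*(6|4)\subset\osp^*(8|4)$ of odd dimension 24. The pair determines the light cone, so $g$ is locally homothetic to the Freund--Rubin metric. Invariance under $\fso(4)$ gives $F_o=c\vol_4+F_7$ with $F_7\in\Lambda^4\RR^{1,6}$. For null $\ell\in\RR^{1,6}$ we have $\Ric(\ell,\ell)=0$, so $\ell\wedge\imath_\ell F_7=0$ by \eqref{eq:einstein}. This condition defines a proper submodule of the irreducible module $\Lambda^4\RR^{1,6}$. Hence $F_7=0$.

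\emph{Case 2: that subgroup is unbounded.} Then $\fh$ also generates an unbounded group of inner automorphisms of $\fs$. This group preserves the form $b(Y,Y')=g(Y,Y')_o$.

Following \cite{Kow}, take a divergent sequence in it, with Cartan decompositions $k_ja_jl_j$. Pass to a subsequence along which $k_j$ and $l_j$ converge, and each simple root of $\log a_j$ either stays bounded or tends to infinity. The $a_j$ contract the nilradical of a proper parabolic subalgebra to zero. Passing to the limit, a conjugate $\fu$ of this nilradical is $b$-isotropic.

The one-dimensional highest restricted root space lies in $\fu$. It is spanned by a square, namely that of a highest restricted weight vector of $\fa$. So the values of $\fu$ span a null line $\RR\ell$, and $\fu_0=\fu\cap\fh$ is a hyperplane in $\fu$ containing no non-zero square. A subalgebra of codimension one in a nilpotent algebra contains the derived algebra. If $[\fu,\fu]$ were non-zero, it would contain the highest root space. Hence $\fu$ is abelian.

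It follows that $\fu$ and an opposite nilradical $\fu^-$ are spaces of Hermitian $r\times r$ matrices, over $\RR$ with $r=n$ or over $\HH$ with $2r=p$. Their brackets satisfy $[Y,[Y,Z]]=-2YZY$ for $Y\in\fu$ and $Z\in\fu^-$. The semidefinite matrices in $\fu$ are, up to sign, sums of squares. So we may choose the identification such that $Y_o=(\tr Y)\ell$.

Each $Y\in\fu_0$ acts on $V$ as a null rotation $y\wedge\ell$. Applying it twice to $Z_o$ gives
\begin{equation}\label{eq:jordan}
2\tr(Y^2Z)=|y|^2g(\ell,Z_o)\qquad\text{for all }Z\in\fu^- .
\end{equation}
So the squares of all traceless matrices are proportional, which forces $r=2$. Thus $\fs=\fso(2,d-1)$ with $d=4$ or $d=7$, and $g(\ell,Z_o)$ is proportional to $\tr Z$.

Take $Y$ and $Z$ both equal to $\diag(1,-1)$. Then $[Y,Z]$ is a non-zero multiple of the grading element, and its value lies in $\RR\ell$. Conjugating $\fu^-$ by an element of $\exp\fu$, we may assume that the grading element lies in $\fh$. It acts on $V$ as a boost, so the values of $\fu^-$ span the opposite null line. By \eqref{eq:jordan}, the traceless elements of $\fu^-$ then lie in $\fh$. Together with $\fu_0$ they generate $\fso(1,d-1)$. This subalgebra is maximal in $\fs$ and acts trivially on the values of $\fk$. So $M$ is locally a product $\AdS_d\times M_{11-d}$.

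If $d=7$, invariance makes $F_o$ a multiple of the volume form of $M_4$. If $d=4$, then $F_o=c\vol_4+G$ with $G\in\Lambda^4\RR^7$. Let $L$ be the radius of $\AdS_4$. The transvection along a unit spacelike vector $v$ of $\AdS_4$ acts on $\fa=\RR^4\otimes\RR^m$ with square $1/4L^2$. By \eqref{eq:lie} it acts as $\beta_v=v\cdot(\frac c6\vol_4-\frac1{12}G)$. Therefore
\[
\tfrac1{144}G^2+\tfrac1{36}c^2=\tfrac1{4L^2}\quad\text{on }\fa,\qquad\text{while}\qquad\tfrac1{72}|G|^2+\tfrac1{36}c^2=\tfrac1{4L^2}
\]
by \eqref{eq:einstein}. So $G^2=2|G|^2$ on $\fa$. The operator $G$ is symmetric, with $\tr_SG^2=32|G|^2$. Since $\dim\fa>16$, we conclude that $G=0$.
\end{proof}

\section{Highly supersymmetric backgrounds}\label{sec:class}

\subsection{Classification theorem}

\begin{theorem}[Backgrounds with more than twenty Killing spinors]\label{thm:main}
Let $(M,g,F)$ be a background of eleven-dimensional supergravity with at least $21$ linearly independent Killing spinors. Then it is locally isomorphic to one of the Freund--Rubin solutions $\AdS_4\times S^7$ and $\AdS_7\times S^4$, or to a locally homogeneous plane wave. The number $21$ cannot be lowered.
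\end{theorem}

\begin{proof}
If $\fz$ contains a null vector, then by Propositions~\ref{prop:wave} and \ref{prop:horo} either the background is a plane wave or $F_o$ is decomposable. If it does not, then $F_o$ is decomposable by Proposition~\ref{prop:godel}, Lemma~\ref{lem:osp} and Proposition~\ref{prop:osp}. When $F_o$ is decomposable, Lemma~\ref{lem:dec} applies. Local homogeneity holds because $N>16$.

For the last claim, the G\"odel universe of \cite{GGHPR} has 20 Killing spinors. In an orthonormal coframe its four-form is a non-zero multiple of
\[
(e^{12}+e^{34})\wedge(e^{56}+e^{78}+e^{9\,10}),
\]
where all the indices are spatial \cite{HT}. This form is neither decomposable nor of zero norm, so the background is neither Freund--Rubin nor a plane wave.
\end{proof}

\begin{remark}
Plane waves with more than 16 Killing spinors have constant coefficients in a uniformly rotating frame, and their Killing spinor equation is algebraic \cite{BMO}. Every local question about backgrounds with $20<N<32$, including which values of $N$ occur, is thus reduced to a question about a three-form and two matrices on $\RR^9$.
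\end{remark}

\subsection{Type IIA backgrounds}

A massless type IIA background is locally the quotient of an eleven-dimensional one by a spacelike Killing vector $Z$ preserving $F$. Its Killing spinors are those annihilated by $\mathcal L_Z$.

\begin{corollary}
A massless type IIA background with at least $21$ Killing spinors is locally either $\AdS_4\times\CC P^3$ or a plane wave with constant dilaton.
\end{corollary}

\begin{proof}
Take $\god$ to be the space of $Z$-invariant Killing spinors. Then $Z$ commutes with the transitive algebra $\gev$, so it has constant length and the dilaton is constant. We go through the cases of Theorem~\ref{thm:main}.

In the Freund--Rubin cases write $Z=Z_\fs+Z_\fk$, with components along the anti-de Sitter factor and the sphere. We cannot have $Z_\fk=0$. Indeed, a Killing vector of constant positive length on $\AdS_d$ would split $\RR^{2,d-1}$ into two null eigenspaces, which is impossible for $d=4,7$.

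For $\AdS_7\times S^4$, the Killing spinors complexify to $\CC^8\otimes\CC^4$. The eigenvalues of $Z_\fk\ne0$ on $\CC^4$ have multiplicity at most two, so $N\le16$. For $\AdS_4\times S^7$ the Killing spinors form $\RR^4\otimes\RR^8$. If $Z_\fs\ne0$, then either all its eigenspaces have dimension at most two, or it is nilpotent of rank one. Since $Z_\fk\ne0$, this gives $N\le18$. So $Z_\fs=0$ and $Z_\fk$ is a plane rotation of the spinor module $\RR^8$. By triality it generates the Hopf fibration of $S^7$.

If $F=0$, then $M$ is flat, $\gev$ consists of the translations and $Z$ is parallel. There remains a plane wave with $F=\ell\wedge\theta\ne0$. Its parallel null vector $\ell$ annihilates all Killing spinors, so $g(Z,\ell)$ is constant. If this constant were non-zero, some $Z+t\ell$ would be null, and Lemma~\ref{lem:twist} would give $F=0$. Hence $Z\perp\ell$.

The Killing vectors $X$ in the proof of Proposition~\ref{prop:wave} span $\ell^\perp$ and satisfy $\nabla_XZ=\nabla_ZX\in\RR\ell$. So $dZ\in\ell\wedge\ell^\perp$. It follows that $\ell$ descends to a parallel null vector, and that the fields $X$ descend to Killing vectors whose derivatives are null rotations about it. The same proof then shows that the quotient, with its fluxes, is a plane wave.
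\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{FMP} J.~Figueroa-O'Farrill, P.~Meessen, S.~Philip, \emph{Supersymmetry and homogeneity of M-theory backgrounds}, Class. Quantum Grav. 22 (2005) 207.
\bibitem{FH} J.~Figueroa-O'Farrill, N.~Hustler, \emph{The homogeneity theorem for supergravity backgrounds}, JHEP 10 (2012) 014.
\bibitem{FS} J.~Figueroa-O'Farrill, A.~Santi, \emph{On the algebraic structure of Killing superalgebras}, Adv. Theor. Math. Phys. 21 (2017) 1115.
\bibitem{B1} A.~D.~K.~Beckett, \emph{Killing (super)algebras associated to connections on spinors}, arXiv:2409.11306.
\bibitem{B2} A.~D.~K.~Beckett, \emph{Killing (super)algebras for generalised spin manifolds}, arXiv preprint (2025).
\bibitem{Santi} A.~Santi, \emph{Remarks on highly supersymmetric backgrounds of 11-dimensional supergravity}, arXiv:1912.10688.
\bibitem{DGS} E.~Di Bella, W.~A.~de Graaf, A.~Santi, \emph{Some rigidity results for supergravity backgrounds in 11 dimensions}, arXiv:2603.19923.
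\bibitem{CLP} M.~Cveti\v{c}, H.~L\"u, C.~N.~Pope, \emph{M-theory pp-waves, Penrose limits and supernumerary supersymmetries}, arXiv:hep-th/0203229.
\bibitem{GH} J.~P.~Gauntlett, C.~M.~Hull, \emph{pp-waves in 11 dimensions with extra supersymmetry}, arXiv:hep-th/0203255.
\bibitem{BMO} M.~Blau, P.~Meessen, M.~O'Loughlin, \emph{G\"odel, Penrose, anti-Mach: extra supersymmetries of time-dependent plane waves}, arXiv:hep-th/0306161.
\bibitem{Michelson} J.~Michelson, \emph{A pp-wave with 26 supercharges}, arXiv:hep-th/0206204.
\bibitem{GGHPR} J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis, H.~S.~Reall, \emph{All supersymmetric solutions of minimal supergravity in five dimensions}, Class. Quantum Grav. 20 (2003) 4587.
\bibitem{HT} T.~Harmark, T.~Takayanagi, \emph{Supersymmetric G\"odel universes in string theory}, arXiv:hep-th/0301206.
\bibitem{FP} J.~Figueroa-O'Farrill, G.~Papadopoulos, \emph{Maximally supersymmetric solutions of ten- and eleven-dimensional supergravities}, JHEP 03 (2003) 048.
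\bibitem{GGPR} U.~Gran, J.~Gutowski, G.~Papadopoulos, D.~Roest, \emph{$N=31$, $D=11$}, arXiv:hep-th/0610331.
\bibitem{GGP} U.~Gran, J.~Gutowski, G.~Papadopoulos, \emph{M-theory backgrounds with 30 Killing spinors are maximally supersymmetric}, arXiv:1001.1103.
\bibitem{BGP} S.~Beck, J.~Gutowski, G.~Papadopoulos, \emph{$\AdS_5$ backgrounds with 24 supersymmetries}, JHEP 06 (2016) 126.
\bibitem{HLP4} A.~S.~Haupt, S.~Lautz, G.~Papadopoulos, \emph{$\AdS_4$ backgrounds with $N>16$ supersymmetries in 10 and 11 dimensions}, JHEP 01 (2018) 087.
\bibitem{HLP3} A.~S.~Haupt, S.~Lautz, G.~Papadopoulos, \emph{A non-existence theorem for $N>16$ supersymmetric $\AdS_3$ backgrounds}, JHEP 07 (2018) 178.
\bibitem{GGP2} U.~Gran, J.~Gutowski, G.~Papadopoulos, \emph{All superalgebras for warped $\AdS_2$ and black hole near horizon geometries}, arXiv:1712.07889.
\bibitem{LP} S.~Lautz, G.~Papadopoulos, \emph{A uniqueness theorem for warped $N>16$ Minkowski backgrounds with fluxes}, arXiv:1807.01783.
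\bibitem{NS} K.-H.~Neeb, H.~Salmasian, \emph{Lie supergroups, unitary representations, and invariant cones}, arXiv:1012.2809.
\bibitem{AN} S.~Azam, K.-H.~Neeb, \emph{Finite dimensional compact and unitary Lie superalgebras}, arXiv:1407.4209.
\bibitem{Kac} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977) 8--96.
\bibitem{Cheng} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995) 1--43.
\bibitem{Kow} N.~Kowalsky, \emph{Noncompact simple automorphism groups of Lorentz manifolds and other geometric manifolds}, Ann. of Math. 144 (1996) 611--640.
\bibitem{Hopf} H.~Hopf, \emph{Ein topologischer Beitrag zur reellen Algebra}, Comment. Math. Helv. 13 (1941) 219--239.
\bibitem{Kuz} A.~Kuznetsov, \emph{On linear sections of the spinor tenfold, I}, arXiv:1801.00037.
\bibitem{Dynkin} E.~B.~Dynkin, \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) 6 (1957) 245--378.
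\bibitem{GL} W.~Globke, T.~Leistner, \emph{Locally homogeneous pp-waves}, J. Geom. Phys. 108 (2016) 83--101.
\end{thebibliography}

\end{document}
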